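\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\subseteq}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Cond}{\mathrm{Cond}}
\newcommand{\GCH}{\mathrm{GCH}}
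\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Pow}{\mathcal{P}}

\title{Condensation and Gitik-type forcings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study arbitrary cardinal-preserving extensions in which a regular cardinal $\kappa$ becomes singular of uncountable cofinality. Assume that the ground model satisfies the GCH and a weak form of condensation. We prove that no such extension adds a fresh subset to $\kappa$, that each contains a club in $\kappa$ of ground model inaccessibles, and that covering for countable sets implies covering for all sets. The assumption is true in every iterable extender model and is consistent with an $\omega$-superstrong cardinal. Hence large cardinals do not imply that a cofinality can be changed to $\omega_1$, preserving cardinals, either without adding bounded subsets (as in a theorem of Gitik) or while adding a Cohen subset (as in a theorem of Benhamou and Poveda). In the second part we show in ZFC that strongly centered forcings like Gitik's exist for all cofinalities below $\kappa$ exactly when $\kappa$ carries strongly centered normal ideals on all these cofinalities. Under the GCH we also prove a dichotomy for the intermediate models of such forcings.
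\end{abstract}
\maketitle

\section{Introduction}

Changing the cofinality of a regular cardinal $\kappa$ without collapsing cardinals is one of the basic operations of singular cardinal combinatorics. Prikry \cite{Prikry} showed how to do it when the new cofinality is $\omega$, and Magidor \cite{Magidor} when it is uncountable. The two forcings behave differently below $\kappa$. Prikry's leaves $V_\kappa$ untouched, whereas Magidor's singularizes many smaller cardinals. Gitik \cite{GitikNS} removed this side effect by singularizing the smaller cardinals in advance, with a preparatory iteration. We name the properties of his poset as follows. For $\kappa$ inaccessible and $\mu<\kappa$ regular, a \emph{Gitik-type forcing for $(\kappa,\mu)$} is a $\kappa^+$-cc poset that adds no bounded subsets to $\kappa$ and forces $\cf(\kappa)=\mu$.

\smallskip

Much recent work concerns the subforcings of cofinality-changing posets. For countable cofinality the range of possibilities is wide. The nontrivial intermediate models of a normal Prikry extension are Prikry extensions \cite{GKK}, and a tree Prikry extension may be minimal \cite{KRS}. At the other extreme, if $\kappa$ is strongly compact then every $\kappa$-distributive poset of size $\kappa$ is absorbed by a tree Prikry forcing \cite{BGH}; see also \cite{GitikHandbook,BTW}. This last result is an outright consequence of the large cardinal hypothesis.

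For uncountable cofinality less is known. Cummings and Woodin observed that Radin forcing adds no fresh subsets to $\kappa$ in this case (see \cite{BenNeria}). Benhamou and Poveda \cite{BP} extended this to the non-normal and the extender-based Magidor and Radin forcings. They then asked whether a cardinal-preserving forcing can change the cofinality of $\kappa$ to $\omega_1$ and project onto $\Add(\kappa,1)$. They proved that this is consistent, using a variant of Gitik's poset over a twice prepared model.

\smallskip

Is the preparation needed, or do large cardinals provide such forcings outright, as they do for countable cofinality? The negative results known to us restrict either the forcing or the large cardinals. The results on Radin forcing are of the first kind, and so is the theorem of Hayut and Karagila \cite{HK} that a weakly homogeneous forcing changing a cofinality to an uncountable value adds bounded subsets. Of the second kind is Mitchell's covering lemma \cite{Mitchell}, which excludes Gitik-type forcings with $\mu>\omega$ over the core model. Covering at limit cardinals has been extended by Cox \cite{Cox} and by Mitchell and Schimmerling \cite{MS}, but it requires that there be no inner model with a Woodin cardinal. Indeed, with a Woodin cardinal above an inaccessible $\kappa$, the stationary tower changes the cofinality of $\kappa$ to $\omega_1$ without adding bounded subsets, over any ground model \cite{Larson}.

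We prove a theorem with neither restriction. Call a model of $\ZFC$ \emph{condensed} if it satisfies the $\GCH$ and, at each inaccessible $\kappa$, the condensation principle $\Cond(\kappa)$ of Definition~\ref{def:cond}.

\begin{maintheorem}\label{main1}
Let $V$ be condensed and let $W\supseteq V$ be any model of $\ZFC$ with the same ordinals and cardinals. If $\kappa$ is regular in $V$ and $\omega<\cf^W(\kappa)<\kappa$, then:
\begin{enumerate}
\item If $f\colon\kappa\to\Ord$ is in $W$ and $f\restriction\alpha\in V$ for all $\alpha<\kappa$, then $f\in V$.
\item In $V$, $\kappa$ is $\Pi^1_n$-indescribable for every $n$. In $W$ there is a club in $\kappa$ all of whose members have this property in $V$.
\end{enumerate}
Moreover, for every infinite cardinal $\delta$:
\begin{enumerate}
\item[(3)] If every countable set of ordinals in $W$ is included in a set in $V$ of size at most $\delta$, then every set of ordinals $x\in W$ is included in a set in $V$ of size at most $|x|+\delta$.
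\end{enumerate}
\end{maintheorem}

Gitik's model shows that condensation cannot be dropped from any of the three clauses. The stationary tower shows that the preservation of cardinals cannot be dropped either. The point of the hypothesis is that it puts no bound on the large cardinals of $V$, by the condensation theorem for mice and by work of Friedman and Holy \cite{FH}. This answers the question above.

\begin{maintheorem}\label{main2}
The following statement is true in every iterable extender model, and is consistent with an $\omega$-superstrong cardinal.

If $\kappa$ is regular and $\mathbb P$ is a cardinal-preserving poset forcing $\omega<\cf(\kappa)<\kappa$, then $\mathbb P$ adds a bounded subset to $\kappa$. Furthermore, $\mathbb P$ does not project onto $\Add(\kappa,1)$, nor onto any other $\kappa$-distributive poset that adds a $\kappa$-sequence of ordinals.
\end{maintheorem}

So neither Gitik's theorem nor that of Benhamou and Poveda follows outright from supercompact, extendible or huge cardinals.

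\smallskip

What, then, does the preparation supply? Our next result says that it supplies saturated ideals on singular cardinals. A poset is \emph{strongly $\kappa$-centered} if it is the union of $\kappa$ many sets, in each of which any fewer than $\kappa$ conditions have a common extension. Tree Prikry forcing and Gitik's forcing are examples, as one sees by grouping conditions according to their stems.

\begin{maintheorem}\label{main3}
For an inaccessible cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item For every regular $\mu<\kappa$ there is a strongly $\kappa$-centered Gitik-type forcing for $(\kappa,\mu)$.
\item For every regular $\mu<\kappa$ there is a normal ideal $J$ on $\kappa$, concentrating on ordinals of cofinality $\mu$, such that $\Pow(\kappa)/J$ is strongly $\kappa$-centered.
\end{enumerate}
\end{maintheorem}

In \cite{GitikNS} the forcings and the saturated ideals are constructed together, in one particular model. Main Theorem~\ref{main3} shows that the ideals can be recovered from the forcings in $\ZFC$.

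Finally, when Gitik-type forcings for uncountable cofinality do exist, their intermediate models are severely restricted.

\begin{maintheorem}\label{main4}
Assume the $\GCH$. Let $G$ be generic for a Gitik-type forcing for $(\kappa,\mu)$ with $\mu>\omega$, and let $V\s N\s V[G]$ be a transitive model of $\ZFC$. Then exactly one of the following holds:
\begin{enumerate}
\item $N$ has the same ${<}\kappa$-sequences of ordinals as $V$.
\item $N$ has the same $\kappa$-sequences of ordinals as $V[G]$.
\end{enumerate}
\end{maintheorem}

We build on several earlier ideas. The domination lemmas of \S\ref{sec:canonical} are variants of arguments of Silver \cite{Silver} and Shelah, and ground model canonical functions were used after a change of cofinality by Gitik \cite{GitikSilver}. Schimmerling and Veli\v ckovi\'c \cite{SV} used condensation to obstruct generic embeddings in the presence of large cardinals. Main Theorem~\ref{main1}(3) is modelled on Magidor's covering theorem (see \cite{BCGHP}), which concerns models that agree on cofinalities. Main Theorem~\ref{main4} is a relative of the results on ordinal definability at uncountable cofinality in \cite{Shelah,BCGHP}. A weakly normal ideal is derived from a generic club in \cite{HK}; the construction of normal ideals given here is different.

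\smallskip

The paper is organized as follows. In \S\ref{sec:canonical} we show that certain functions of the ground model are dominating in the extension. In \S\ref{sec:cond} we combine this with condensation to exclude fresh subsets. In \S\ref{sec:covering} we prove a covering lemma and deduce \textbf{Main Theorems}~\ref{main1} and~\ref{main2}. \textbf{Main Theorem}~\ref{main3} is proved in \S\ref{sec:ideals} and \textbf{Main Theorem}~\ref{main4} in \S\ref{sec:intermediate}. Open problems are collected in \S\ref{sec:further}.

\begin{conv}
Throughout, $V\s W$ are transitive models of $\ZFC$ with the same ordinals. When both are present, the words \emph{cardinal}, \emph{club} and \emph{stationary} refer to $W$ unless we say otherwise. A club of $V$ is of course a club of $W$. A set $x\s\kappa$ is \emph{fresh} if $x\in W\setminus V$ and $x\cap\alpha\in V$ for all $\alpha<\kappa$. A poset is \emph{$\kappa$-distributive} if it adds no sequences of ordinals of length less than $\kappa$. A function $r$ on ordinals is \emph{regressive} if $r(\alpha)<\alpha$ for all $\alpha>0$ in its domain, and $r(0)=0$ if $0$ is in its domain.
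\end{conv}

\section{Canonical functions after a change of cofinality}\label{sec:canonical}

We shall often use the following form of Fodor's lemma, to which we refer as \emph{pressing down}. If $\cf(\theta)>\omega$, then a regressive function on a stationary subset of $\theta$ is bounded below $\theta$ on a stationary set. To see this, restrict the function to the limit points of a club of order type $\cf(\theta)$ and apply Fodor's lemma to their indices.

The first lemma is a theorem of $\ZFC$ and involves no cardinal arithmetic.

\begin{lemma}\label{lem:core}
Let $\theta$ be a singular cardinal of cofinality $\mu>\omega$, and let $C\s\theta$ be a club of order type $\mu$ consisting of infinite cardinals. Let $\langle g_\beta\mid\beta<\theta^+\rangle$ be ordinal-valued functions on $C$ such that:
\begin{itemize}
\item[$(\dagger)$] For every regular $\lambda\in(\mu,\theta)$ and every unbounded $Z\s\theta^+$, there are $Z'\s Z$ of size $\lambda$ and clubs $D_\beta\s\theta$ for $\beta\in Z'$, such that $g_\beta(\alpha)\neq g_{\beta'}(\alpha)$ whenever $\beta\neq\beta'$ are in $Z'$ and $\alpha\in C\cap D_\beta\cap D_{\beta'}$.
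\end{itemize}
If $h\in\prod_{\alpha\in C}\alpha^+$, then $h<g_\beta$ on a club for all sufficiently large $\beta<\theta^+$.
\end{lemma}

\begin{proof}
For $\alpha\in C$ fix an injection $u_\alpha\colon h(\alpha)+1\to\alpha$. Suppose that for unboundedly many $\beta$ the set $\{\alpha\in C\mid g_\beta(\alpha)\leq h(\alpha)\}$ is stationary. For each such $\beta$, pressing down gives a stationary $T_\beta\s C$ and a cardinal $\delta_\beta\in[\mu,\theta)$ with
$$g_\beta(\alpha)\leq h(\alpha)\quad\text{and}\quad u_\alpha(g_\beta(\alpha))<\delta_\beta\qquad\text{for all }\alpha\in T_\beta.$$
Fix $\delta$ such that $Z:=\{\beta\mid\delta_\beta=\delta\}$ is unbounded in $\theta^+$, and apply $(\dagger)$ to $Z$ and $\lambda:=\delta^+$. For $\beta\in Z'$ pick $\alpha_\beta\in T_\beta\cap D_\beta$. Since $|C|=\mu<\delta^+$, there is $\alpha$ such that $\alpha_\beta=\alpha$ for $\delta^+$ many $\beta\in Z'$. The map $\beta\mapsto u_\alpha(g_\beta(\alpha))$ sends these $\beta$ injectively into $\delta$, which is absurd.
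\end{proof}

\begin{setup}\label{setup}
In $V$, $\kappa$ is inaccessible. In $W$, $\kappa$ is a cardinal of cofinality $\mu$, where $\omega<\mu<\kappa$. Moreover, $(\kappa^+)^V=(\kappa^+)^W$.
\end{setup}

Given $\kappa$ inaccessible in $V$, fix in $V$ surjections $e_\beta\colon\kappa\to\beta$ for $0<\beta<\kappa^+$. The \emph{canonical functions} of $V$ are given by
$$f_\beta(\alpha):=\otp(e_\beta[\alpha])\qquad(\alpha<\kappa),$$
with $f_0$ constantly $0$. If $\beta<\beta'$ then $f_\beta<f_{\beta'}$ on a club of $V$.

\begin{lemma}\label{lem:canonical}
Assume Setup~\ref{setup}. Let $h\in W$ be a function on $\kappa$ with $h(\alpha)<(\alpha^+)^W$ for every infinite cardinal $\alpha<\kappa$. Then $h<f_\beta$ on a club for all sufficiently large $\beta<\kappa^+$.
\end{lemma}

\begin{proof}
Work in $W$ and fix $C$ as in Lemma~\ref{lem:core}. It suffices to check $(\dagger)$ for the functions $f_\beta\restriction C$. Given $\lambda$ and $Z$, take $Z_0\s Z$ of size $\lambda$ and $\beta^*<\kappa^+$ with $Z_0\s\beta^*$. As $\lambda$ is regular and greater than $\cf(\kappa)$, there is $\gamma<\kappa$ such that $Z':=Z_0\cap e_{\beta^*}[\gamma]$ has size $\lambda$. The set $e_{\beta^*}[\gamma]$ belongs to $V$ and has size less than $\kappa$ there. So there is a single club $D\in V$ such that $\beta\mapsto f_\beta(\alpha)$ is injective on $e_{\beta^*}[\gamma]$ for all $\alpha\in D$. Let $D_\beta:=D$.
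\end{proof}

For cardinals that are already singular in $V$ we use a lemma of Shelah.

\begin{fact}[{\cite[Lemma 2.19]{AM}}]\label{fact:AM}
Let $I$ be a proper ideal on a set $A$, and let $\lambda,\chi$ be regular cardinals with $\lambda^{++}<\chi$. Let $\langle g_\beta\mid\beta<\chi\rangle$ be a $<_I$-increasing sequence of ordinal-valued functions on $A$. Suppose that for every $\beta<\chi$ of cofinality $\lambda^{++}$ there are a club $E_\beta\s\beta$ and $\beta'\in[\beta,\chi)$ with $\sup_{\gamma\in E_\beta}g_\gamma<_I g_{\beta'}$.

Then every unbounded $Z\s\chi$ has a subset $Z'$ of order type $\lambda$ for which there are sets $N_\beta\in I$, for $\beta\in Z'$, such that $g_\beta(a)<g_{\beta'}(a)$ whenever $\beta<\beta'$ are in $Z'$ and $a\notin N_\beta\cup N_{\beta'}$.
\end{fact}

\begin{lemma}\label{lem:singular}
Suppose that $V$ and $W$ have the same cardinals, that $\theta$ is a singular cardinal in $V$, and that $\cf^W(\theta)>\omega$. Let $E\in V$ be a club in $\theta$ consisting of infinite cardinals. For every $h\in(\prod_{\alpha\in E}\alpha^+)^W$ there is $g\in(\prod_{\alpha\in E}\alpha^+)^V$ such that $h<g$ on a club.
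\end{lemma}

\begin{proof}
Work first in $V$. Any $\theta$ functions $\langle k_\iota\mid\iota<\theta\rangle$ in $\prod_{\alpha\in E}\alpha^+$ are dominated, modulo bounded sets, by $\alpha\mapsto\sup_{\iota<\alpha}(k_\iota(\alpha)+1)$. For each limit $\beta<\theta^+$ fix a club $E_\beta\s\beta$ of size less than $\theta$. Then we can build $\langle g_\beta\mid\beta<\theta^+\rangle$ in this product, increasing modulo bounded sets, so that $g_\beta$ dominates $\sup_{\gamma\in E_\beta}g_\gamma$ modulo bounded sets for every limit $\beta$.

In $W$ fix a club $C\s E$ of order type $\cf(\theta)$. For every regular $\lambda<\theta$, Fact~\ref{fact:AM} applies to $\langle g_\beta\restriction C\mid\beta<\theta^+\rangle$ and the ideal of bounded subsets of $C$. This gives $(\dagger)$, where $D_\beta$ is a final segment of $\theta$ disjoint from $N_\beta$. Now apply Lemma~\ref{lem:core}.
\end{proof}

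Lemma~\ref{lem:canonical} already shows that some closed forcings cannot be absorbed, however the ground model is prepared.

\begin{proposition}\label{prop:closed}
For every inaccessible $\kappa$ there is a $\kappa$-closed, $\kappa^+$-cc poset of size $\kappa^+$ that has no $V$-generic filter in any $W$ satisfying Setup~\ref{setup}.
\end{proposition}

\begin{proof}
Work in $V$. A condition is a pair $(s,F)$, where for some $\gamma\in[\omega,\kappa)$ we have $s\in\prod_{\omega\leq\alpha<\gamma}|\alpha|^+$, $F\s\kappa^+$ and $|F|\leq|\gamma|$. A condition $(s',F')$ properly extends $(s,F)$ if $s\subsetneq s'$, $F\s F'$, and $s'(\alpha)>f_\beta(\alpha)$ for all $\beta\in F$ and all new points $\alpha$ of the domain of $s'$.

Since $f_\beta(\alpha)<|\alpha|^+$ and $|F|\leq|\gamma|$, we can always lengthen $s$, and in doing so add any given ordinal to $F$. For the same reason, two conditions with the same $s$ are compatible, so the poset is $\kappa^+$-cc. The coordinatewise union of a chain of fewer than $\kappa$ successively stronger conditions is a condition. A generic filter yields a function $h$ with $h(\alpha)<(|\alpha|^+)^V$ that eventually dominates every $f_\beta$. By Lemma~\ref{lem:canonical}, $W$ contains no such function.
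\end{proof}

\section{Condensation and fresh subsets}\label{sec:cond}

\begin{definition}\label{def:cond}
For $\kappa$ inaccessible, $\Cond(\kappa)$ asserts that there is a $\s$-increasing sequence $\langle M_\gamma\mid\gamma<\kappa^+\rangle$ of transitive sets such that:
\begin{enumerate}
\item[(a)] $\Pow(\alpha)\s\bigcup_{\gamma<\alpha^+}M_\gamma$ for every infinite cardinal $\alpha<\kappa$.
\item[(b)] For unboundedly many $\beta<\kappa^+$, $M_\beta\cap\Ord=\beta$ and $M_\beta$ is the union of a continuous increasing chain $\langle X_\alpha\mid\alpha<\kappa\rangle$ of elementary substructures of $(M_\beta,\in)$ such that $|X_\alpha|<\kappa$ and the transitive collapse of $X_\alpha$ is $M_{\otp(X_\alpha\cap\beta)}$.
\end{enumerate}
\end{definition}

\subsection{Coherence along the new club}
In this subsection we assume Setup~\ref{setup} and $V\models\Cond(\kappa)$. The next lemma is the key to Main Theorem~\ref{main1}. Note that the sequence in its statement need not belong to $V$.

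\begin{lemma}\label{lem:coherence}
Let $S\s\kappa$ be stationary and let $\langle z_\alpha\mid\alpha\in S\rangle\in W$, where $z_\alpha\in\Pow(\alpha)^V$. Then there is a set $Y\s\Pow(\kappa)$ in $V$, with $|Y|^V<\kappa$, such that
$$\{\alpha\in S\mid\exists y\in Y\ (z_\alpha=y\cap\alpha)\}$$
is stationary.
\end{lemma}

\begin{proof}
We may assume that $S$ consists of infinite cardinals. For $\alpha\in S$ let $h(\alpha)$ be the least $\gamma$ with $z_\alpha\in M_\gamma$, and let $h$ be $0$ off $S$. By (a), $h(\alpha)<(\alpha^+)^V\leq(\alpha^+)^W$. By Lemma~\ref{lem:canonical} there is $\beta>\kappa$ as in (b) such that $h<f_\beta$ on a club.

In $V$, fix a chain $\langle X_\alpha\mid\alpha<\kappa\rangle$ as in (b) and a bijection $b\colon\kappa\to M_\beta$. There is a club $D\in V$ such that for $\alpha\in D$,
$$X_\alpha=b[\alpha],\qquad \kappa\in X_\alpha,\qquad X_\alpha\cap\kappa=\alpha,\qquad X_\alpha\cap\beta=e_\beta[\alpha].$$
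For $\alpha\in D$ the collapsing map $\pi_\alpha$ sends $X_\alpha$ onto $M_{f_\beta(\alpha)}$, is the identity on $\alpha$, and sends $\kappa$ to $\alpha$.

Suppose that $\alpha\in S\cap D$ and $h(\alpha)<f_\beta(\alpha)$. Then $z_\alpha\in M_{f_\beta(\alpha)}$, so $z_\alpha=\pi_\alpha(y)$ for some $y\in X_\alpha$. By elementarity $y\s\kappa$, and therefore $z_\alpha=y\cap\alpha$. Also $y=b(r(\alpha))$ for some $r(\alpha)<\alpha$. By pressing down, there is $\delta<\kappa$ such that $r(\alpha)<\delta$ for stationarily many of these $\alpha$. Let $Y:=b[\delta]\cap\Pow(\kappa)$.
\end{proof}

\begin{theorem}\label{thm:fresh}
There are no fresh subsets of $\kappa$.
\end{theorem}

\begin{proof}
Let $x\s\kappa$ be in $W$ with $x\cap\alpha\in V$ for all $\alpha<\kappa$. Apply Lemma~\ref{lem:coherence} to $z_\alpha:=x\cap\alpha$. We get $Y$ and, for unboundedly many $\alpha$, a set $y_\alpha\in Y$ with $x\cap\alpha=y_\alpha\cap\alpha$. As $\kappa$ is regular in $V$, there is $\gamma<\kappa$ such that distinct members of $Y$ differ below $\gamma$. Thus all the $y_\alpha$ with $\alpha\geq\gamma$ are the same set $y$, and $x=y\in V$.
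\end{proof}

In the next theorem, the sets $V_\alpha$ and second-order satisfaction are computed in $V$.

\begin{theorem}\label{thm:reflection}
Let $A\s V_\kappa$ be in $V$, and let $\varphi$ be a second-order sentence true in $(V_\kappa,\in,A)$. Then in $W$ there is a club of $\alpha<\kappa$ such that $\varphi$ is true in $(V_\alpha,\in,A\cap V_\alpha)$.
\end{theorem}

\begin{proof}
There is a bijection $\kappa\to V_\kappa$ in $V$, and it maps $\alpha$ onto $V_\alpha$ for club many $\alpha$. So Lemma~\ref{lem:coherence} also holds for subsets of $V_\alpha$ and $V_\kappa$ in place of $\alpha$ and $\kappa$.

An \emph{assignment} $a\in V$ gives values in $V_\kappa$ to finitely many first-order variables, and values in $\Pow(V_\kappa)^V$ to finitely many second-order variables. If its first-order values lie in $V_\alpha$, let $a|\alpha$ be obtained by intersecting its second-order values with $V_\alpha$. We prove the following by induction on formulas $\psi$. For every set $\mathcal A\in V$ of fewer than $\kappa$ assignments to the free variables of $\psi$, there is a club of $\alpha$ such that for all $a\in\mathcal A$, $a|\alpha$ is defined and
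$$V_\kappa\models\psi[a]\iff V_\alpha\models\psi[a|\alpha].$$
The atomic formulas $v\in v'$, $v=v'$ and $v\in X$, and the connectives, are immediate.

Let $\psi$ be $\exists X\,\chi$. For the forward implication, choose in $V$ a witness for each $a\in\mathcal A$ that satisfies $\psi$ in $V_\kappa$, and apply the induction hypothesis to the extended assignments.

Suppose that the backward implication fails for stationarily many $\alpha$. For each of them choose $a_\alpha\in\mathcal A$ and $z_\alpha\in\Pow(V_\alpha)^V$ with
$$V_\kappa\models\neg\psi[a_\alpha]\quad\text{and}\quad V_\alpha\models\chi[a_\alpha|\alpha,z_\alpha].$$
Lemma~\ref{lem:coherence} gives $Y$ such that, for stationarily many of these $\alpha$, $z_\alpha=y_\alpha\cap V_\alpha$ with $y_\alpha\in Y$. Apply the induction hypothesis to $\chi$ and $\mathcal A\times Y$, and take one such $\alpha$ in the resulting club. Then $V_\kappa\models\chi[a_\alpha,y_\alpha]$, a contradiction.

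A first-order quantifier is treated in the same way. In that case, pressing down on the ranks of the witnesses shows that stationarily many of them lie in a fixed $V_\delta$ with $\delta<\kappa$, and this set plays the role of $Y$.
\end{proof}

\begin{corollary}\label{cor:indescribable}
In $V$, $\kappa$ is $\Pi^1_n$-indescribable for every $n$. In $W$ there is a club in $\kappa$ all of whose members are, in $V$, inaccessible and $\Pi^1_n$-indescribable for every $n$.
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:reflection}. For each $n$, being inaccessible and $\Pi^1_n$-indescribable is a second-order property of $V_\kappa$, so it reflects to a club. Since $\mu>\omega$, we may intersect these countably many clubs.
\end{proof}

\subsection{Condensed models}
The principle \emph{Local Club Condensation} of Friedman and Holy \cite{FH} provides a continuous increasing hierarchy $\langle M_\gamma\mid\gamma\in\Ord\rangle$ of transitive sets, with union $V$ and with $M_\gamma\cap\Ord=\gamma$, which has in particular the following property. Whenever $|\gamma|=\lambda>\omega$, $M_\gamma$ is the union of a continuous increasing chain $\langle X_\alpha\mid\alpha<\lambda\rangle$ of elementary substructures such that $\alpha\s X_\alpha$, $|X_\alpha|<\lambda$, and $X_\alpha$ collapses to a level of the hierarchy.

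\begin{fact}[{\cite[Theorem 25]{FH}}]\label{fact:FH}
If the existence of an $\omega$-superstrong cardinal is consistent, then it is consistent together with Local Club Condensation.
\end{fact}

By an \emph{iterable extender model} we mean a Mitchell--Steel model $L[E]$ such that every countable premouse that embeds elementarily into one of its levels is $(\omega,\omega_1,\omega_1+1)$-iterable. The iterability may hold in some larger universe. We need the following case of the condensation theorem.

\begin{fact}[{\cite[Theorem 5.1]{Steel}}]\label{fact:mice}
Let $\mathcal M$ be a level of an iterable extender model $L[E]$, and let $\pi\colon\mathcal H\to\mathcal M$ be a fully elementary embedding in $L[E]$ with $\crit(\pi)=\rho_\omega^{\mathcal H}$. If $\crit(\pi)$ does not index an extender on $E$, then $\mathcal H$ is a level of $L[E]$.
\end{fact}

The next proposition is routine. For extender models, stronger results are in \cite{FH,Fernandes}.

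\begin{proposition}\label{prop:models}
Models of Local Club Condensation and iterable extender models are condensed.
\end{proposition}

\begin{proof}
Assume Local Club Condensation. Clause (b) of Definition~\ref{def:cond} is immediate, and $|M_\gamma|=|\gamma|$ for uncountable $\gamma$. Let $\alpha$ be an infinite cardinal, $z\s\alpha$, and $\gamma$ least with $z\in M_\gamma$. If $|\gamma|>\alpha$, then some member of the chain for $M_\gamma$ includes $\alpha\cup\{z\}$, and it collapses to a lower level containing $z$. This is impossible, so $\gamma<\alpha^+$. Clause (a) and the $\GCH$ follow.

Now work in an iterable extender model. Let $M_\gamma$ be the universe of the last level of ordinal height at most $\gamma$, or $\emptyset$ if there is none. The $\GCH$ and (a) follow from acceptability. There are unboundedly many $\beta\in(\kappa,\kappa^+)$ that are the height of a level $\mathcal M$ with $\rho_\omega^{\mathcal M}=\kappa$. Given one, take a continuous increasing chain $\langle Y_\alpha\mid\alpha<\kappa\rangle$ of elementary substructures of $(L_{\kappa^+}[E],\in,E)$ such that $\mathcal M,\kappa\in Y_0$, $\alpha\s Y_\alpha$, $|Y_\alpha|<\kappa$, and $Y_\alpha\cap\kappa$ is a cardinal.

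Let $X_\alpha:=Y_\alpha\cap M_\beta$. These sets have union $M_\beta$, since $|M_\beta|=\kappa$. Let $\pi\colon\mathcal H\to\mathcal M$ invert the collapse of $X_\alpha$. By elementarity, $\rho_\omega^{\mathcal H}=Y_\alpha\cap\kappa=\crit(\pi)$. No cardinal indexes an extender, so $\mathcal H$ is a level by Fact~\ref{fact:mice}. Its height is $\otp(X_\alpha\cap\beta)$, which proves (b).
\end{proof}

\section{A covering lemma for cardinal-preserving extensions}\label{sec:covering}

Suppose that $V$ and $W$ have the same cardinals. A set of ordinals $x\in W$ is \emph{$\delta$-covered} if it is included in a set in $V$ of size at most $\delta$.

\begin{theorem}\label{thm:covering}
Let $V$ be condensed and let $W$ have the same cardinals. In $W$, let $\mu$ be regular and uncountable, let $\delta\geq\mu$ be a cardinal, and let $\langle x_\xi\mid\xi<\mu\rangle$ be a $\s$-increasing sequence of $\delta$-covered sets. Then $x:=\bigcup_{\xi<\mu}x_\xi$ is $\delta$-covered.
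\end{theorem}

\begin{proof}
Let $\theta$ be the least cardinal such that $x$ is $\theta$-covered, and suppose that $\theta>\delta$. Applying a bijection from $V$, we may assume that $x\s\theta$. By minimality $x$ is unbounded in $\theta$. As $|x|\leq\delta$, $\theta$ is singular in $W$. Choose $y_\xi\in V$ with $x_\xi\s y_\xi\s\theta$ and $|y_\xi|\leq\delta$. In each of three cases we cover $x$ by a set in $V$ of size less than $\theta$, which is a contradiction.

\smallskip
\underline{Case 1: $\cf^W(\theta)\neq\mu$.} In $V$ the set $[\theta]^{\leq\delta}$ has size at most $\theta^+$, and $\theta^+$ is regular in $W$. So there is a sequence $\langle w_\iota\mid\iota<\theta\rangle\in V$ of members of $[\theta]^{\leq\delta}$ that lists all the $y_\xi$. Since $\mu$ is regular and different from $\cf^W(\theta)$, there is $\gamma<\theta$ such that $y_\xi\in\{w_\iota\mid\iota<\gamma\}$ for unboundedly many $\xi$. Then $x\s\bigcup_{\iota<\gamma}w_\iota$.

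\smallskip
\underline{Case 2: $\cf^W(\theta)=\mu$ and $\theta$ is singular in $V$.} Let $E\in V$ be a club in $\theta$ of size less than $\theta$, consisting of infinite cardinals. Let $\langle\theta_\xi\mid\xi<\mu\rangle\in W$ enumerate a club subset of $E$. In $V$, choose for each $\alpha\in E$ an enumeration $\langle w^\alpha_\iota\mid\iota<\alpha^+\rangle$ of $[\alpha]^{\leq\delta}$, with repetitions allowed. Let $h(\theta_\xi)$ be an index of $y_\xi\cap\theta_\xi$ in the enumeration at $\theta_\xi$, and let $h$ be $0$ on the rest of $E$.

By Lemma~\ref{lem:singular} there is $g\in(\prod_{\alpha\in E}\alpha^+)^V$ with $h<g$ on a club. In $V$ choose surjections $v_\alpha\colon\alpha\to g(\alpha)+1$ for $\alpha\in E$. By pressing down, there is $\gamma<\theta$ such that $h(\theta_\xi)\in v_{\theta_\xi}[\gamma]$ for unboundedly many $\xi$. Every member of $x$ belongs to $y_\xi\cap\theta_\xi$ for all large $\xi$. Hence
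$$x\s\bigcup\{w^\alpha_{v_\alpha(\iota)}\mid\alpha\in E,\ \iota<\min(\alpha,\gamma)\}.$$
This set is in $V$ and has size at most $|E|\cdot|\gamma|\cdot\delta<\theta$.

\smallskip
\underline{Case 3: $\cf^W(\theta)=\mu$ and $\theta$ is regular in $V$.} Since $\theta$ is a limit cardinal, it is inaccessible in $V$ by the $\GCH$. So Setup~\ref{setup} and $\Cond(\theta)$ hold at $\theta$. Let $\langle\theta_\xi\mid\xi<\mu\rangle$ enumerate a club in $\theta$, and apply Lemma~\ref{lem:coherence} to the sets $z_{\theta_\xi}:=y_\xi\cap\theta_\xi$. We get $Y\in V$ of size less than $\theta$ such that, for unboundedly many $\xi$, $y_\xi\cap\theta_\xi=y\cap\theta_\xi$ for some $y\in Y$.

As $\theta$ is inaccessible in $V$, there is $\gamma<\theta$ such that each $y\in Y$ satisfies either $y\s\gamma$ or $|y\cap\gamma|>\delta$. If $\theta_\xi\geq\gamma$ and $y_\xi\cap\theta_\xi=y\cap\theta_\xi$, then the second alternative fails. So $y_\xi\cap\theta_\xi\s\gamma$ for unboundedly many $\xi$, and therefore $x\s\gamma$.
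\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main1}]
Let $\kappa$ be as in the statement and let $\mu:=\cf^W(\kappa)$. Then $\kappa$ is a limit cardinal, so it is inaccessible in $V$, and the results of \S\ref{sec:cond} apply. Clause (2) is Corollary~\ref{cor:indescribable}.

For (1), let $\langle\kappa_\xi\mid\xi<\mu\rangle$ be increasing and cofinal in $\kappa$. The sets $f[\kappa_\xi]$ belong to $V$, so the range of $f$ is $\kappa$-covered by Theorem~\ref{thm:covering}. Composing with an injection from $V$, we may assume that $f\colon\kappa\to\kappa$. Let $x\s\kappa$ code the graph of $f$ by G\"odel pairing. If $\alpha<\kappa$ is closed under pairing, then $x\cap\alpha$ is computed from $f\restriction\alpha$, so it is in $V$. By Theorem~\ref{thm:fresh}, $x\in V$, and so $f\in V$.

We prove (3) by induction on $\nu:=|x|$. The countable case is the hypothesis. If $\nu$ is uncountable, write $x$ as an increasing union of $\cf(\nu)$ smaller sets. Each of them is $(\nu+\delta)$-covered. If $\cf(\nu)>\omega$, apply Theorem~\ref{thm:covering}. If $\cf(\nu)=\omega$, choose covers $y_n\in V$ of the pieces, all included in some ordinal $\lambda$. Enumerate $[\lambda]^{\leq\nu+\delta}$ in $V$, and cover the countable set of indices of the $y_n$ by a set in $V$ of size at most $\delta$. The union of the sets with these indices covers $x$ and has size at most $\nu+\delta$.
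\end{proof}

\begin{corollary}\label{cor:first}
Let $V$ be condensed and let $W$ have the same cardinals. If some regular cardinal of $V$ is singular in $W$, then the least one has cofinality $\omega$ in $W$. In particular, over a condensed model, a cardinal-preserving forcing that adds no $\omega$-sequences of ordinals preserves all cofinalities.
\end{corollary}

\begin{proof}
If $\kappa$ gets uncountable cofinality, then the club given by Main Theorem~\ref{main1}(2) has members of cofinality $\omega$ in $W$. These are regular in $V$ and smaller than $\kappa$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
By Proposition~\ref{prop:models} and Fact~\ref{fact:FH}, it suffices to prove the statement in a condensed model $V$. Let $W$ be an extension by $\mathbb P$. By Corollary~\ref{cor:first}, some regular cardinal of $V$ below $\kappa$ is singular in $W$, so there is a new bounded subset of $\kappa$. If $W$ contained a generic filter for a $\kappa$-distributive poset that adds a $\kappa$-sequence of ordinals, this sequence would contradict Main Theorem~\ref{main1}(1).
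\end{proof}

\begin{remark}
If $V$ is condensed and $\lambda$ is $\omega$-superstrong, then $V_\lambda$ is condensed and has proper classes of supercompact, extendible and $n$-huge cardinals. On the other hand, the preparations of \cite{GitikNS} and \cite{BP} are set forcings, so they preserve all sufficiently large cardinals of these kinds. The existence of a Gitik-type forcing for $\omega_1$ is therefore independent of these hypotheses.

Theorem~\ref{thm:fresh} also says what goes wrong with the stationary tower. Over a condensed model, a forcing that gives an inaccessible $\kappa$ a smaller uncountable cofinality without adding bounded subsets must collapse $\kappa^+$, because a cofinal sequence of minimal order type is fresh.
\end{remark}

\section{Gitik-type forcings and normal ideals}\label{sec:ideals}

This section is in $\ZFC$. Let $E^\kappa_\nu:=\{\alpha<\kappa\mid\cf(\alpha)=\nu\}$. Normal ideals on $\kappa$ are understood to be proper, $\kappa$-complete, and to contain all bounded sets. The following direction of Main Theorem~\ref{main3} is standard.

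\begin{proposition}\label{prop:easy}
Let $\kappa$ be inaccessible and let $J$ be a normal $\kappa^+$-saturated ideal on $\kappa$ concentrating on $E^\kappa_\mu$. Then $\Pow(\kappa)/J$ is a Gitik-type forcing for $(\kappa,\mu)$.
\end{proposition}

\begin{proof}
Let $G$ be generic. By Solovay's theorem (see \cite[Chapter 22]{Jech}), the generic ultrapower $j\colon V\to M$ is well founded and closed under $\kappa$-sequences in $V[G]$, and the identity function represents $\kappa=\crit(j)$. For $\delta<\kappa$ we have $2^\delta<\kappa$, so
$$\Pow(\delta)^{V[G]}=\Pow(\delta)^M=j(\Pow(\delta))=\Pow(\delta)^V.$$
By \L o\'s's theorem $M\models\cf(\kappa)=\mu$, and $\mu$ is still regular in $V[G]$.
\end{proof}

For the converse we obtain an ideal from the possible values of the $\xi$th point of the generic club. This requires some care. A single condition can decide that point, so the ideal of sets that it is forced to avoid is far from normal. We repair this by a derivative process, and then show that for most $\xi$ something survives the process.

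\begin{theorem}\label{thm:ideals}
Let $\nu<\mu<\kappa$ be infinite regular cardinals, with $\kappa$ inaccessible. Suppose that there is a strongly $\kappa$-centered Gitik-type forcing for $(\kappa,\mu)$. Then there is a normal ideal $J$ on $\kappa$, concentrating on $E^\kappa_\nu$, such that $\Pow(\kappa)/J$ is strongly $\kappa$-centered.
\end{theorem}

\begin{proof}
Let $\mathbb B$ be the Boolean completion of the forcing. Each of the $\kappa$ sets witnessing strong centeredness generates a proper $\kappa$-complete filter. So there are proper $\kappa$-complete filters $\langle F_i\mid i<\kappa\rangle$ on $\mathbb B$ whose union is $\mathbb B\setminus\{0\}$. Let $\langle\dot\kappa_\xi\mid\xi<\mu\rangle$ name an increasing continuous sequence cofinal in $\kappa$. For $i<\kappa$ and $\xi<\mu$ put
$$F(i,\xi):=\{X\s\kappa\mid\|\dot\kappa_\xi\in\check X\|\in F_i\}.$$
This is a proper $\kappa$-complete filter on $\kappa$.

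\begin{claim}\label{claim:unbounded}
For each $i<\kappa$ there is $\zeta(i)<\mu$ such that $F(i,\xi)$ contains no bounded set whenever $\zeta(i)\leq\xi<\mu$.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise, for unboundedly many $\xi$ there is $\delta_\xi<\kappa$ with $\|\dot\kappa_\xi<\delta_\xi\|\in F_i$. The meet of these values is nonzero. It forces that the whole sequence is bounded by $\sup_\xi\delta_\xi<\kappa$, which is impossible.
\end{proof}

For each $\xi<\mu$ define a decreasing sequence of sets $K^\tau_\xi\s\kappa$ as follows:
\begin{itemize}
\item $K^0_\xi$ is the set of $i$ such that $F(i,\xi)$ contains no bounded set.
\item $K^{\tau+1}_\xi$ is the set of $i\in K^\tau_\xi$ such that, for every $X\in F(i,\xi)$ and every regressive $r\colon X\to\kappa$, there are $i'\in K^\tau_\xi$ and $\gamma<\kappa$ with $r^{-1}\{\gamma\}\in F(i',\xi)$.
\item At limit stages we take intersections.
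\end{itemize}
Let $K_\xi$ be the eventual value of this sequence, and let
$$J_\xi:=\Pow(\kappa)\setminus\bigcup_{i\in K_\xi}F(i,\xi).$$
For $i\in K^0_\xi\setminus K_\xi$, let $\rk_\xi(i)$ be the ordinal $\tau$ with $i\in K^\tau_\xi\setminus K^{\tau+1}_\xi$.

\begin{claim}\label{claim:normal}
If $K_\xi\neq\emptyset$, then $J_\xi$ is a normal ideal and $\Pow(\kappa)/J_\xi$ is strongly $\kappa$-centered.
\end{claim}

\begin{proof}[Proof of claim]
The family $J_\xi$ is closed under subsets, contains all bounded sets, and does not contain $\kappa$. Since $K_\xi$ is fixed by the successor step, every regressive function on a set outside $J_\xi$ has a fiber outside $J_\xi$. Hence $J_\xi$ is closed under diagonal unions.

Let $X=\bigcup_{\gamma<\delta}X_\gamma$, where $\delta<\kappa$ and each $X_\gamma\in J_\xi$. For $\alpha\in X$ put $r(\alpha):=0$ if $\alpha\leq\delta$, and otherwise $r(\alpha):=1+\gamma$, where $\gamma$ is least with $\alpha\in X_\gamma$. This function is regressive and all its fibers are in $J_\xi$, so $X\in J_\xi$. Thus $J_\xi$ is a normal ideal.

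Finally, the sets outside $J_\xi$ are precisely the members of the $\kappa$-complete filters $F(i,\xi)$ with $i\in K_\xi$. The images of these filters in the quotient witness strong centeredness.
\end{proof}

\begin{claim}\label{claim:step}
For each $i<\kappa$ there are indices $\langle i*\eta\mid\eta<\mu\rangle$ in $\kappa$ with the following property. If $\xi<\mu$ is a limit ordinal and $i\in K^0_\xi\setminus K_\xi$, then $i*\eta\notin K_\xi^{\rk_\xi(i)}$ for some $\eta<\xi$.
\end{claim}

\begin{proof}[Proof of claim]
Let $S$ be the set of limit $\xi<\mu$ with $i\in K^0_\xi\setminus K_\xi$. For $\xi\in S$ choose $X_\xi\in F(i,\xi)$ and a regressive $r_\xi\colon X_\xi\to\kappa$ witnessing that $i$ is removed at stage $\rk_\xi(i)$. That is, no fiber of $r_\xi$ belongs to $F(i',\xi)$ for any $i'\in K_\xi^{\rk_\xi(i)}$. The element
$$b:=\bigwedge_{\xi\in S}\|\dot\kappa_\xi\in\check X_\xi\|$$
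belongs to $F_i$, so it is nonzero. By continuity, it forces that for each $\xi\in S$ there is $\eta<\xi$ with $r_\xi(\dot\kappa_\xi)<\dot\kappa_\eta$. No subsets of $\mu$ are added. So there are a condition $b'$ extending $b$ and a regressive function $s\colon S\to\mu$ in $V$ such that
$$b'\Vdash\forall\xi\in S\ \ r_\xi(\dot\kappa_\xi)<\dot\kappa_{s(\xi)}.$$

Fix $\eta<\mu$. The sequence $\langle r_\xi(\dot\kappa_\xi)\mid\xi\in s^{-1}\{\eta\}\rangle$ is forced by $b'$ to be bounded by $\dot\kappa_\eta$. It is therefore coded by a bounded subset of $\kappa$, and is forced to be in $V$. Choose a condition $b_\eta$ extending $b'$ that decides the whole sequence, and choose $i*\eta<\kappa$ with $b_\eta\in F_{i*\eta}$.

Now let $\xi\in S$ and $\eta:=s(\xi)$. Since $b_\eta$ decides $r_\xi(\dot\kappa_\xi)$, some fiber of $r_\xi$ belongs to $F(i*\eta,\xi)$. By the choice of $r_\xi$, $i*\eta\notin K_\xi^{\rk_\xi(i)}$.
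\end{proof}

\begin{claim}\label{claim:club}
$K_\xi\neq\emptyset$ for club many $\xi<\mu$.
\end{claim}

\begin{proof}[Proof of claim]
Define $i_t<\kappa$ for $t\in\mu^{<\omega}$ by $i_\emptyset:=0$ and $i_{t{}^\smallfrown\langle\eta\rangle}:=i_t*\eta$. As $\mu$ is regular and uncountable, there is a club of limit $\xi<\mu$ such that $\zeta(i_t)\leq\xi$ for all $t\in\xi^{<\omega}$. Fix such a $\xi$. By Claim~\ref{claim:unbounded}, $i_t\in K^0_\xi$ for all $t\in\xi^{<\omega}$.

If $K_\xi$ were empty, then $\rk_\xi(i_t)$ would be defined for all these $t$. Choose $t\in\xi^{<\omega}$ for which it is least. Claim~\ref{claim:step} gives $\eta<\xi$ with $\rk_\xi(i_{t{}^\smallfrown\langle\eta\rangle})<\rk_\xi(i_t)$, a contradiction.
\end{proof}

Choose $\xi<\mu$ of cofinality $\nu$ with $K_\xi\neq\emptyset$, and let $J:=J_\xi$. The forcing preserves the cofinalities of all ordinals below $\kappa$, so it forces $\dot\kappa_\xi\in(E^\kappa_\nu)^V$. Thus $\kappa\setminus E^\kappa_\nu$ belongs to no $F(i,\xi)$, and so it belongs to $J$. By Claim~\ref{claim:normal}, $J$ is as required.
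\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main3}]
A strongly $\kappa$-centered poset is $\kappa^+$-cc, so (2) implies (1) by Proposition~\ref{prop:easy}. For the converse, given a regular $\nu<\kappa$, apply Theorem~\ref{thm:ideals} with $\mu=\nu^+$.
\end{proof}

Combining Theorem~\ref{thm:ideals} with Proposition~\ref{prop:easy} also shows that the attainable cofinalities form an initial segment.

\begin{corollary}
If there is a strongly $\kappa$-centered Gitik-type forcing for $(\kappa,\mu)$, then there is one for $(\kappa,\nu)$ for every regular $\nu<\mu$. \qed
\end{corollary}

\section{Intermediate models of Gitik-type extensions}\label{sec:intermediate}

In a normal Prikry extension, an infinite coinfinite subset of the Prikry sequence generates a proper intermediate model in which $\kappa$ is singular. Nothing of the sort happens at uncountable cofinality, at least for subsets of $\kappa$.

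\begin{theorem}\label{thm:rigid}
Assume Setup~\ref{setup}. Suppose that the $\GCH$ holds below $\kappa$ in $V$, and that $V$ and $W$ have the same bounded subsets of $\kappa$. If $V\s N\s W$ is a transitive model of $\ZFC$ in which $\kappa$ is singular, then $\Pow(\kappa)^W\s N$.
\end{theorem}

\begin{proof}
Let $\langle\kappa_\xi\mid\xi<\lambda\rangle\in N$, with $\lambda<\kappa$, enumerate a club in $\kappa$ consisting of infinite cardinals. In $V$, choose for each infinite cardinal $\alpha<\kappa$ an enumeration $\langle w^\alpha_\gamma\mid\gamma<\alpha^+\rangle$ of $\Pow(\alpha)$.

Let $x\s\kappa$ be in $W$, and for these $\alpha$ let $h(\alpha)$ be the index of $x\cap\alpha$. By Lemma~\ref{lem:canonical} there is $\beta<\kappa^+$ with $h<f_\beta$ on a club. In $V$ choose surjections $v_\alpha\colon\alpha\to f_\beta(\alpha)+1$. By pressing down, there is $\delta<\kappa$ such that the set
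$$R:=\{(\xi,\iota)\in\lambda\times\delta\mid\iota<\kappa_\xi\ \text{ and }\ v_{\kappa_\xi}(\iota)=h(\kappa_\xi)\}$$
has unbounded projection to $\lambda$. This set is coded by a bounded subset of $\kappa$, so $R\in V$. Therefore
$$x=\bigcup\{w^{\kappa_\xi}_{v_{\kappa_\xi}(\iota)}\mid(\xi,\iota)\in R\}\in N.\qedhere$$
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main4}]
The alternatives exclude each other, since $V[G]$ has a new $\mu$-sequence. By the $\kappa^+$-cc, every sequence of ordinals in $V[G]$ of length at most $\kappa$ has its range inside a set in $V$ of size $\kappa$. So it suffices to consider sequences with values in $\kappa$. If $\kappa$ is regular in $N$, then such a sequence in $N$ of length less than $\kappa$ is bounded, and hence belongs to $V$. If $\kappa$ is singular in $N$, then Theorem~\ref{thm:rigid} gives alternative (2).
\end{proof}

\begin{corollary}
In the situation of Main Theorem~\ref{main4}, suppose that $V[G]$ is generated over $V$ by a subset of $\kappa$. Then every cofinal subset of $\kappa$ in $V[G]$ of size less than $\kappa$ generates $V[G]$, and no proper intermediate model has new ${<}\kappa$-sequences of ordinals. \qed
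\end{corollary}

\section{Further Directions}\label{sec:further}

Below a Woodin cardinal, covering gives a stronger conclusion than Main Theorem~\ref{main1}(2): the Mitchell order of $\kappa$ in the core model is at least its new cofinality \cite{MS}. Our argument does not produce measures.

\begin{question}
Let $V$ be an iterable extender model, possibly with Woodin cardinals. Suppose that a cardinal-preserving forcing gives a regular $\kappa$ the uncountable cofinality $\mu<\kappa$. Is $o(\kappa)\geq\mu$ in $V$?
\end{question}

The proof of Theorem~\ref{thm:ideals} uses centeredness in an essential way.

\begin{question}
Does every Gitik-type forcing for $(\kappa,\omega_1)$ yield a normal $\kappa^+$-saturated ideal concentrating on $E^\kappa_\omega$?
\end{question}

The poset of Proposition~\ref{prop:closed} has size $\kappa^+$. For posets of size $\kappa$, our results exclude an outright analogue of the theorem of \cite{BGH}, but not a consistent one.

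\begin{question}
Is it consistent that, for some inaccessible $\kappa$, every $\kappa$-distributive poset of size $\kappa$ is absorbed by a Gitik-type forcing for $(\kappa,\omega_1)$?
\end{question}

\end{document}
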